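\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Geo}{\mathrm{Geom}}
\newcommand{\cH}{\mathcal{H}}

\title{The Secretary Problem with Stratified Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correa, Cristi, Feuilloley, Oosterwijk and Tsigonias-Dimitriadis found the optimal success guarantees, in adversarial and in random order, for the secretary problem in which each element is disclosed beforehand independently with probability $p$. We prove that both guarantees remain attainable when an adversary groups the elements into strata and exactly a $p$ fraction of each stratum is disclosed.

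This solves the secretary problem with $m$ samples from each of $n$ unknown distributions, for every $m\ge1$. In adversarial order the optimal guarantee is $(m/(m+1))^{m+1}$. In random order it equals the guarantee for independent sampling at rate $m/(m+1)$. The upper bounds hold for all algorithms, including those that use numerical values. The exact answers were known for $m=1$, in random order through a recent computer-assisted proof. Our random order algorithm gives the samples random weights that imitate sampling with replacement, and its analysis needs no computer.
\end{abstract}

\section{Introduction}

A player in the secretary problem inspects values one by one and tries to stop at the largest, with no way of returning to a value she has passed. Her chances depend on what she knows at the start. If the values are independent draws from known distributions, the optimal guarantee is $1/e$ in adversarial order \cite{AI15,EHLM20} and about $0.5801$ in random order \cite{GM66,N22}. It is natural to ask how much of this remains when she only has data.

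Two models of data have been studied. In the model of Correa et al.\ \cite{CCFOT}, the values are arbitrary and each of them is disclosed beforehand independently with probability $p$. They determined the optimal guarantees for both orders and every $p$. In the other model, the values come from different unknown distributions and the player holds $m$ samples from each. Here the disclosed set is not independent, because exactly $m$ of the $m+1$ draws of every distribution belong to it.

This dependence has been hard to handle even for $m=1$. In random order, the guarantee was raised from $0.4529$ \cite{CCES20} to $0.5009$ by Nuti and Vondr\'ak \cite{NV23}. They conjectured that the answer is $0.5024\ldots$, the value for independent sampling at rate $1/2$, and Li \cite{Li26} recently proved this with computer assistance. In adversarial order the answer for $m=1$ is $1/4$ \cite{NV23}. We know of no earlier determination of either value for any $m\ge2$. We settle all these cases by proving the guarantees of \cite{CCFOT} in a model that contains both kinds of data.

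\paragraph{The problem.}
Fix $p\in(0,1)$ and put $q=1-p$. An adversary chooses finitely many elements with distinct values and partitions them into \emph{strata}. Each stratum $B$ is of one of two kinds.
\begin{itemize}
\item $B$ is a singleton. Its element is sampled with probability $p$.
\item $p|B|$ is an integer. A uniformly random subset of $p|B|$ elements of $B$ is sampled.
\end{itemize}
Different strata are sampled independently and may have different sizes. The player knows $p$ and the sizes of the strata, and every element she sees is labelled with its stratum. She first sees the sample $S$. The set $V$ of remaining, \emph{online} elements is then presented in adversarial or in uniformly random order. She wins if she stops at $\max V$, or if $V$ is empty. When all strata are singletons, these are the problems AOS$p$ and ROS$p$ of \cite{CCFOT}. When all strata are pairs and $p=1/2$, we get the two-sided game of Googol \cite{CCES20}.

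For integers $r,s\ge1$, the \emph{$(r,s)$-distribution problem} has $n$ unknown distributions. Each supplies $s$ samples and $r$ online values. All draws are independent and labelled with their distribution, and the player wins by stopping at a largest online value. The case $(r,s)=(1,m)$ is the \emph{secretary problem with $m$ samples}.

The \emph{guarantee} of an algorithm is the infimum of its winning probability over all instances of all sizes. An algorithm is \emph{ordinal} if it accesses values only through comparisons.

\paragraph{Our results.}
For integers $x\ge0$ let
\begin{equation}\label{eq:thr}
\Phi_x(w)=\int_0^w\sum_{j=1}^{x+1}(1-\xi)^{-j}\,d\xi ,
\end{equation}
let $w_x\in(0,1)$ be the solution of $\Phi_x(w_x)=1$, and put $u_x=\min\{1,w_x/q\}$. The numbers $1-w_x$ are the time thresholds $t^*_{x+1}$ of \cite{CCFOT}. In this notation, the optimal guarantees for AOS$p$ and ROS$p$ found there are
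\begin{equation}\label{eq:const}
\alpha(p)=\max_{\ell\in\{1,2,\dots\}}\ell qp^{\ell}
\qquad\text{and}\qquad
\gamma(p)=\sum_{x\ge0}p^x\Big(qu_x-\int_0^{qu_x}\Phi_x(w)\,dw\Big).
\end{equation}
We prove that $\alpha(p)$ and $\gamma(p)$ are attainable for every stratification. We also prove that they cannot be exceeded in the $(r,s)$-distribution problem with $p=s/(r+s)$ (Theorems~\ref{thm:AO} and~\ref{thm:RO}). The main consequence is the following.

\begin{corollary}\label{cor:m}
For every $m\ge1$, the optimal guarantee in the secretary problem with $m$ samples is $\big(\frac{m}{m+1}\big)^{m+1}$ in adversarial order and $\gamma\big(\frac m{m+1}\big)$ in random order. Ordinal algorithms attain both values.
\end{corollary}

For $m=1,2,3$ the values are $1/4$, $8/27$, $81/256$ in adversarial order, and approximately $0.502$, $0.533$, $0.546$ in random order. As $m\to\infty$ they tend to the two values for known distributions. In random order, identical distributions are thus a worst case for every number of samples.

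\paragraph{Further related literature.}
The function $\gamma(p)$ goes back to Campbell and Samuels \cite{CS81}, whose sample is a uniformly random subset of fixed size; see also \cite{DLPV21}. That model, also used by Kaplan et al.\ \cite{KNR20}, is the case of a single stratum. Yoshinaga and Kawase \cite{YK} showed that, in the last success problem, a constant number of samples per trial gives $1/e-\varepsilon$. We obtain the exact value for every $m$ in Section~\ref{sec:dist}. For the objective of expected value, see \cite{RWW20,CZ24}.

The closest work is that of Li \cite{Li26}. His algorithm tightens the threshold of an online value that is smaller than its own sample, and his analysis telescopes over the elements that complete a pair. Both features have counterparts here. Tightening destroys the monotonicity of the stopping rule, and Li estimates the resulting error. We instead restore monotonicity exactly, by a coupling. The formula for the winning probability of a monotone rule comes from \cite{CCFOT,NV23}. Our negative results use Ramsey's theorem in the manner of \cite{MSM85,CDFS19,NV23}. The adversarial one follows the plan that Nuti and Vondr\'ak used for $m=1$.

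\paragraph{Outline of the paper.}
Sections~\ref{sec:AO} and~\ref{sec:RO} state the two theorems and describe the algorithms and the main steps. Section~\ref{sec:dist} derives the consequences for samples from distributions. The remaining proofs are in Sections~\ref{sec:AOproof} and~\ref{sec:ROproof}.

\section{Overview for adversarial order}\label{sec:AO}

The \emph{$k$-max algorithm} of \cite{CCFOT} accepts the first online value above the $k$-th largest sample. The threshold is $-\infty$ if there are fewer than $k$ samples. We take $k=\lceil1/q\rceil-1$. Then $kq<1\le(k+1)q$, and comparing consecutive terms in \eqref{eq:const} gives $\alpha(p)=kqp^k$.

\begin{theorem}\label{thm:AO}
For every $p\in(0,1)$ and every stratified instance, the $k$-max algorithm wins with probability at least $\alpha(p)$, even if the order is chosen after the sampling.

If $p=s/(r+s)$, no algorithm for the $(r,s)$-distribution problem in adversarial order has a guarantee above $\alpha(p)$, even if it is told $n$ and the order in advance.
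\end{theorem}

\subsection{The guarantee of the $k$-max algorithm}

We use a known fact \cite{VM82,HP14}. The number of marked items in $h$ draws without replacement is distributed as a sum of $h$ independent, possibly degenerate, Bernoulli variables. We combine it with an elementary bound, proved in Section~\ref{sec:AOproof}.

\begin{lemma}\label{lem:bern}
If $X$ is a sum of $k$ independent Bernoulli variables and $\mu=\E X\in(0,1]$, then $\Prb(X=1)\ge\mu(1-\mu/k)^{k-1}$.
\end{lemma}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:AO}]
If there are at most $k$ elements, add dummy singletons below all of them, for the analysis only. Let $X$ count the online elements among the $k$ largest, and let $e$ be the $(k+1)$-th largest element. If $e\in S$ and $X=1$, the algorithm wins in every order. Indeed, if $e$ is real, then it is the threshold and exactly one online element exceeds it. If $e$ is a dummy, then either no real element is online, or exactly one is and the threshold is $-\infty$.

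Condition on $e\in S$, an event of probability $p$. The strata remain independent, so $X$ is distributed as a sum of $k$ independent Bernoulli variables. An element outside the stratum $B$ of $e$ is online with probability $q$. Another element of $B$ is online with probability $q|B|/(|B|-1)\ge q$. The latter is at most $1/k$, because $kq|B|$ is an integer smaller than $|B|$. So the conditional mean $\mu$ of $X$ lies in $[kq,1]$. The function $\mu(1-\mu/k)^{k-1}$ increases on $[0,1]$. By Lemma~\ref{lem:bern}, the winning probability is at least $p\cdot kqp^{k-1}$.
\end{proof}

\subsection{The negative result}

Let $b=r+s$ and $p=s/b$. In the hard instances, the $i$-th distribution takes the value $i$ with small probability and is $0$ otherwise. Ramsey's theorem makes the indices of the nonzero draws useless to the player. What remains is a version of the last zero problem of \cite{CCFOT} with a random length.

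In the \emph{word game} with parameter $\kappa\in(0,1)$, a word $\omega$ over $\{1,\dots,b\}$ is drawn with probability $(1-\kappa)(\kappa/b)^{|\omega|}$. Call $1,\dots,s$ \emph{sample letters} and the others \emph{online letters}. The player is told the subword of sample letters and then reads $\omega$ from left to right. She wins if she stops at its last online letter.

\begin{lemma}\label{lem:word}
No strategy wins the word game with probability above $\alpha(1-\kappa q)$.
\end{lemma}

The geometric length makes the game memoryless, so a single recursion solves it. Letting $\kappa\to1$ will give the bound $\alpha(p)$.

\section{Overview for random order}\label{sec:RO}

\begin{theorem}\label{thm:RO}
For every $p\in(0,1)$ there is an ordinal algorithm that wins every stratified instance in random order with probability at least $\gamma(p)$.

If $p=s/(r+s)$, no algorithm for the $(r,s)$-distribution problem in random order has a guarantee above $\gamma(p)$.
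\end{theorem}

Give each online element $e$ an independent uniform \emph{remaining time} $v_e\in(0,1)$, and let the elements arrive in decreasing order of $v_e$. The player knows $|V|$, so she can generate these times herself. A \emph{record} is an online element larger than all earlier online elements. We write $G\sim\Geo(\beta)$ if $\Prb(G\ge j)=\beta^j$ for all integers $j\ge0$. In particular, $\Geo(0)$ is $0$ and $\Geo(1)$ is $\infty$.

For an element $e$ in stratum $B$, let $h_e$ be the number of samples of $B$ larger than $e$, and put
\[
\beta_e=\frac{h_e}{|B|}\le p,\qquad \theta_e=\frac{q}{1-\beta_e}.
\]
To see the role of these numbers, reveal the elements in decreasing order and suppose that none has been online so far. The next element $e$ is then online with probability $\theta_e\ge q$. If we drew from its stratum with replacement, $\Geo(\beta_e)$ repeated samples would precede it, and every draw would be online with probability exactly $q$. The algorithm adds these repetitions to its count of the samples.

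\paragraph{The weighted-rank algorithm.}
\begin{enumerate}
\item For each sample $g$, draw $G_g\sim\Geo(\beta_g)$ independently and give $g$ the weight $1+G_g$. For any element $e$, let $y_e$ be the total weight of the samples larger than $e$.

\item When a record $e$ arrives, let $e^-$ be the previous record. Scan in decreasing order the samples between $e$ and $e^-$, or all samples below $e$ if $e$ is the first record. For such a sample $g$, in stratum $B$, put
\begin{equation}\label{eq:thetaprime}
\theta'_g=\frac{q(1-v_e)}{1-qv_e}\quad\text{if }|B|=1,
\qquad
\theta'_g=\frac{r'}{r'+p|B|-h_g}\quad\text{otherwise},
\end{equation}
where $r'$ is the number of online elements of $B$ that arrived before $e$. Note that $\theta'_g\le\theta_g$ and $\theta'_g<1$. Using a fresh coin, mark $g$ with probability $(\theta_g-\theta'_g)/(1-\theta'_g)$.

Let $g^*$ be the first marked sample, or $e^-$ if none is marked, and set
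\[
\Gamma_e=y_{g^*}+G_{g^*}-y_e .
\]
If there is neither a mark nor a previous record, let $\Gamma_e$ be the total weight of the samples below $e$ plus a fresh $\Geo(p)$ variable. Finally, draw a fresh $\Gamma'_e\sim\Geo(\beta_e/p)$ and put $G_e=\min\{\Gamma_e,\Gamma'_e\}$.

\item The \emph{score} of the record $e$ is $y_e+G_e$. Call $e$ \emph{acceptable} if $v_e\le u_{y_e+G_e}$. Stop at the first acceptable record.
\end{enumerate}
For the analysis, Step~2 is performed for all records, including those after the stop. If all strata are singletons, every $G_e$ is zero and we recover the algorithm of \cite{CCFOT}.

Drawing $G_e\sim\Geo(\beta_e)$ afresh would be simpler, but a later record could then have a higher score than an earlier one. Step~2 prevents this while keeping the same law. For a record $e$, let $\cH_e$ denote the following information: the time $v_e$, the online elements arriving after $e$ together with their times, and the weights of the samples above $e$.

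\begin{lemma}\label{lem:coupling}
The scores of successive records are non-increasing. Conditional on $e$ being a record and on $\cH_e$, the variable $G_e$ has law $\Geo(\beta_e)$.
\end{lemma}

This gives an exact formula for the winning probability. Define
\[
f(0,y)=u_y,\qquad f(N,y)=-\frac{u_y^{N+1}}{N(N+1)}\quad(N\ge1).
\]
List the elements as $e_1,\dots,e_n$ in decreasing order. Among $e_1,\dots,e_t$, let $N_t$ be the number of online elements and $Y_t$ the total weight of the samples.

\begin{lemma}\label{lem:formula}
The algorithm wins with probability $\Prb(V=\emptyset)+\sum_{t=1}^n\E R_t$, where
\[
R_t=\one[e_t\in V]\,f(N_{t-1},Y_{t-1}+\widetilde G_t)
\]
and $\widetilde G_t$ is a fresh $\Geo(\beta_{e_t})$ variable.
\end{lemma}

We compare this sum with its counterpart for an infinite sequence of singletons. Let $Z_j$ be a sum of $j$ independent $\Geo(p)$ variables, and define the potential
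\begin{equation}\label{eq:W}
W(N,y)=\sum_{j\ge0}\E f(N+j,\,y+Z_{j+1}).
\end{equation}
The series converges absolutely and uniformly in $y$. We will check that $W(0,0)=\gamma(p)$. The main step is that no element decreases the expected sum of reward and potential.

\begin{lemma}\label{lem:drift}
For every $t$ we have $\E\big[R_t+W(N_t,Y_t)-W(N_{t-1},Y_{t-1})\big]\ge0$.
\end{lemma}

The proof pairs the outcomes in which $e_t$ is online with those in which it has traded places with a larger sample of its stratum. The loss in the former is covered by the gain in the latter. There are two cases. If the stratum has few samples above $e_t$, a crude bound on the increments of $W$ is enough. If it has many, we are in a range where the thresholds $u_x$ are convex.

\section{Samples from distributions}\label{sec:dist}

\begin{proof}[Proof of Corollary~\ref{cor:m}]
In the $(r,s)$-distribution problem, break ties by independent uniform keys and condition on the unordered set of $r+s$ draws from each distribution. By exchangeability, the samples form a uniformly random $s$-subset of each set, independently across distributions. This is a stratified instance with $p=s/(r+s)$. Hence Theorems~\ref{thm:AO} and~\ref{thm:RO} show that the optimal guarantees are exactly $\alpha(p)$ and $\gamma(p)$. For $(r,s)=(1,m)$ we have $k=m$ and $\alpha(p)=(m/(m+1))^{m+1}$.
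\end{proof}

In the \emph{last success problem with $m$ samples} \cite{YK}, the player must stop at the last success in a sequence of independent Bernoulli trials, given $m$ samples of each trial.

\begin{corollary}
On instances where some success is certain to occur, the optimal guarantee in the last success problem with $m$ samples is $(m/(m+1))^{m+1}$.
\end{corollary}

\begin{proof}
Give a success in trial $i$ the value $i$ and a failure the value $0$, and apply Corollary~\ref{cor:m}. For the upper bound, the instances in Section~\ref{sec:transfer} have exactly this form. Putting a certain success in front of them can help only when all other trials fail, and the bound proved there already counts that event as a win.
\end{proof}

The gap to $1/e$ is asymptotic to $1/(2em)$. So in adversarial order, $\Theta(1/\varepsilon)$ samples per distribution are necessary and sufficient to come within $\varepsilon$ of the guarantee for known distributions.

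The $k$-max algorithm ignores the labels, whereas our random order algorithm, like Li's, uses them. We do not determine the optimal guarantee for unlabelled samples in random order. Nor do we treat strata of two or more elements for which $p|B|$ must be rounded.

\section{Proof of Theorem~\ref{thm:AO}}\label{sec:AOproof}

\subsection{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:bern}]
Let $a_1,\dots,a_k$ be the means. If one of them is $1$, then $X=1$ surely. Otherwise, the weighted arithmetic--geometric mean inequality gives
\[
\frac{\Prb(X=1)}{\mu}=\sum_i\frac{a_i}{\mu}\prod_{j\ne i}(1-a_j)\ge\exp\sum_j\psi(a_j),
\qquad \psi(a)=\Big(1-\frac a\mu\Big)\ln(1-a).
\]
We have $\psi''(a)=(2-a-\mu)/(\mu(1-a)^2)\ge0$. By Jensen's inequality, $\sum_j\psi(a_j)\ge k\psi(\mu/k)=(k-1)\ln(1-\mu/k)$.
\end{proof}

Both negative results use the following form of Ramsey's theorem. It is obtained by cutting $[0,1]$ into intervals of length at most $\eta$ and applying the finite theorem once for each function.

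\begin{lemma}\label{lem:ramsey}
For all integers $d,K,L$ and all $\eta>0$ there is an integer $n$ with the following property. Given $d$ functions with values in $[0,1]$, each defined on the $t$-subsets of $[n]$ for some $t\le K$, there is an $L$-element set $H\subseteq[n]$ on whose subsets each function varies by at most $\eta$.
\end{lemma}

\subsection{The word game}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Put $q'=\kappa q$ and $p'=1-q'$. Condition on the subword of sample letters. The runs of online letters before, between and after the sample letters have independent $\Geo(q')$ lengths, and their letters are uniform.

Let $U_j$ be the optimal winning probability when $j$ sample letters remain to be read, and let $U_{-1}=0$. Stopping at an online letter in this situation wins with probability $(p')^{j+1}$. By memorylessness,
\[
U_j=q'\max\{(p')^{j+1},U_j\}+p'U_{j-1}.
\]
In particular $U_j\ge U_{j-1}$. If $U_j>(p')^{j+1}$, the recursion gives $U_j=U_{j-1}$. Otherwise $U_i\le U_j\le(p')^{i+1}$ for all $i\le j$. Then $U_i=q'(p')^{i+1}+p'U_{i-1}$ for all $0\le i\le j$, and so $U_j=(j+1)q'(p')^{j+1}$. By induction, $U_j\le\alpha(p')$ for every $j$.
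\end{proof}

\subsection{From words to distributions}\label{sec:transfer}

We prove the second part of Theorem~\ref{thm:AO}. Number the draws of each distribution $1,\dots,b$, the first $s$ being its samples. The online values are presented in increasing order of the index of their distribution. Fix $\kappa\in(0,1)$, $\eta>0$ and integers $L\ge K$. Let $n$ be large enough for the application of Lemma~\ref{lem:ramsey} below, and let $A$ be any algorithm for $n$ distributions.

For a set $T=\{i_1<\dots<i_t\}\subseteq[n]$ and a word $\omega$ of length $t$, define the input $I(T,\omega)$ as follows. For each $j$, draw number $\omega_j$ of distribution $i_j$ equals $i_j$, and all other draws are $0$. If $\omega_j$ is an online letter, let $\sigma(T,\omega,j)$ be the probability that $A$ stops at the value $i_j$ on this input.

Let $\omega^{(j)}$ be $\omega$ with the online letters after position $j$ deleted. Deleting these letters, together with their indices in $T$, does not change $\sigma(T,\omega,j)$, since $A$ has not yet seen those draws. Observe also that the pair $(\omega^{(j)},j)$ is exactly what the player of the word game knows at position $j$.

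Apply Lemma~\ref{lem:ramsey} to the functions $T\mapsto\sigma(T,\omega,j)$ with $|\omega|\le K$, obtaining a set $H$ of size $L$. Define
\[
\sigma^*(\omega,j)=\min\big\{\sigma(T,\omega^{(j)},j):T\subseteq H,\ |T|=|\omega^{(j)}|\big\}
\]
if $|\omega^{(j)}|\le K$, and $\sigma^*(\omega,j)=0$ otherwise. For every word, $\sum_j\sigma^*(\omega,j)\le1$. To see this, let $j'$ be the last online position with $|\omega^{(j')}|\le K$. The nonzero terms are bounded by the probabilities of disjoint stopping events of $A$ on a single input $I(T,\omega^{(j')})$ with $T\subseteq H$.

Hence some randomized strategy for the word game stops at position $j$ with probability $\sigma^*(\omega,j)$. For $|\omega|\le K$ and $T\subseteq H$, this probability is at least $\sigma(T,\omega,j)-\eta$.

Now choose a random instance. Let $\Lambda$ be exponential with mean $\kappa/(1-\kappa)$, and put $\epsilon=\min\{1,\Lambda/(bL)\}$. For $i\in H$, distribution $i$ takes the value $i$ with probability $\epsilon$ and is $0$ otherwise. All other distributions are identically $0$. For a word $\omega$ of length $t$, the probability that the input is $I(T,\omega)$ for some $T$ equals
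\[
\E\Big[\binom Lt\epsilon^t(1-\epsilon)^{bL-t}\Big]\ \xrightarrow[L\to\infty]{}\ \E\Big[e^{-\Lambda}\frac{(\Lambda/b)^t}{t!}\Big]=(1-\kappa)(\kappa/b)^t .
\]
These limits sum to one, so the convergence holds in total variation.

In the limit, the word is longer than $K$ with probability $\kappa^{K+1}$, and it has no online letter with probability $(1-\kappa)/(1-\kappa p)$. Outside these events, $A$ wins only by stopping at the last online letter. By Lemma~\ref{lem:word}, its winning probability averaged over $\Lambda$ is at most
\[
\alpha(1-\kappa q)+\eta+\kappa^{K+1}+\frac{1-\kappa}{1-\kappa p}+o(1),
\]
where $o(1)$ tends to zero as $L\to\infty$ and does not depend on $A$. The same bound then holds for some fixed $\Lambda$. Take $\kappa$ close to $1$, then $\eta$ small and $K$ large, and finally $L$ large. Since $\alpha$ is continuous, the bound comes arbitrarily close to $\alpha(p)$. \qed

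\section{Proof of Theorem~\ref{thm:RO}}\label{sec:ROproof}

\subsection{Preliminaries}

We use one identity for geometric variables twice.

\begin{lemma}\label{lem:geo}
Let $0\le\beta\le p$. Let $G\sim\Geo(\beta)$, $Z\sim\Geo(p)$ and $J\in\{0,1\}$ be independent, with $\Prb(J=0)=q/(1-\beta)$. Then $G+J(1+Z)\sim\Geo(p)$.
\end{lemma}

\begin{proof}
The generating function of the sum is
\[
\frac{1-\beta}{1-\beta\zeta}\Big(\frac q{1-\beta}+\frac{p-\beta}{1-\beta}\cdot\frac{q\zeta}{1-p\zeta}\Big)=\frac q{1-p\zeta}.\qedhere
\]
\end{proof}

Next we study the thresholds. From \eqref{eq:thr},
\begin{equation}\label{eq:Phi}
\Phi_x'(w)=\frac{(1-w)^{-x-1}-1}{w}=\sum_{N\ge1}\binom{N+x}{N}w^{N-1},
\qquad
\Phi_{x+1}(w)=\Phi_x(w)+\frac{w\,\Phi_x'(w)}{x+1}.
\end{equation}
So $\Phi_x$ is increasing and convex, $w_x$ decreases with $x$, and $w_x\le1/(x+1)$. In particular, $u_x$ is non-increasing.

\begin{lemma}\label{lem:convex}
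If $h\ge1$ is an integer and $(h+1)q\ge1$, then the sequence $(u_x)_{x\ge h-1}$ is convex.
\end{lemma}

\begin{proof}
We first show that, for $x\ge1$,
\begin{equation}\label{eq:wconvex}
w_x-w_{x+1}\le\frac{w_x}{x+2}\le w_{x-1}-w_x .
\end{equation}
For the left inequality take $w=\frac{x+1}{x+2}w_x$. By \eqref{eq:Phi} and convexity, $\Phi_{x+1}(w)\le\Phi_x(w+\frac w{x+1})=1$. Hence $w_{x+1}\ge w$.

For the right inequality take $w=w_x$ and $w'=w+\frac w{x+2}<1$. Since $w/(1-w)\le1/x$,
\[
\Big(\frac{1-w'}{1-w}\Big)^x\ge\Big(1-\frac1{x(x+2)}\Big)^x\ge\frac{x+1}{x+2}.
\]
As $\Phi'_{x-1}(w)=\sum_{j=1}^x(1-w)^{-j}$, this gives $\Phi'_{x-1}(w')\le\frac{x+2}{x+1}\Phi'_{x-1}(w)$. Therefore
\[
\Phi_{x-1}(w')\le\Phi_{x-1}(w)+\frac w{x+2}\Phi'_{x-1}(w')\le\Phi_{x-1}(w)+\frac wx\Phi'_{x-1}(w)=\Phi_x(w)=1 .
\]
So $w_{x-1}\ge w'$. This proves \eqref{eq:wconvex}, and hence $(w_x)$ is convex.

It remains to handle the truncation in $qu_x=\min\{q,w_x\}$. Let $\bar w=\frac{h+2}{(h+1)(h+3)}$. For $h=1$ we have $\Phi_1(\bar w)=\ln\frac85+\frac35>1$. For $h\ge2$, the first two terms of the series for $\Phi_h$ give
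\[
\Phi_h(\bar w)\ge\frac{h+2}{h+3}+\frac{(h+2)^3}{4(h+1)(h+3)^2}\ge\frac{h+2}{h+3}+\frac{h+2}{4(h+3)}\ge1 .
\]
Thus $w_h\le\bar w$, and \eqref{eq:wconvex} yields
\[
2w_h-w_{h+1}\le\frac{h+3}{h+2}\,w_h\le\frac1{h+1}\le q .
\]
It follows that $qu_x=w_x$ for all $x\ge h$, and that $qu_{h-1}=\min\{q,w_{h-1}\}\ge2w_h-w_{h+1}$.
\end{proof}

\subsection{The winning probability}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
If $e$ has a previous record $e^-$, then
\[
y_e+G_e\le y_{g^*}+G_{g^*}\le y_{e^-}+G_{e^-}.
\]
The second inequality holds because either $g^*=e^-$, or $g^*$ is a sample above $e^-$, in which case $y_{e^-}\ge y_{g^*}+1+G_{g^*}$.

We prove the statement about the law by induction on the value of $e$, starting from the smallest element. Condition on $e$ being a record and on $\cH_e$. This determines which elements above $e$ are samples, and hence determines $\beta_e$. Call an element a \emph{candidate} if it lies below $e$ and is not among the online elements arriving after $e$. Each candidate is either a sample or \emph{early}, meaning that it is online and arrived before $e$. The largest early candidate, if there is one, is $e^-$.

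Under the conditioning, the strata remain independent. A singleton candidate is early with probability $q(1-v_e)/(p+q(1-v_e))$. In a larger stratum, the number $r'$ of early elements is determined by $\cH_e$. All $r'$-subsets of its candidates have the same likelihood, so the early elements form a uniformly random such subset.

Step~2 passes through the candidates in decreasing order and ends at the first one that is early or marked. Suppose that it reaches the candidate $g$, and condition also on the weights of the candidates already passed. Those candidates are all samples, so $h_g$ is determined. By the preceding paragraph, $g$ is early with the probability $\theta'_g$ given by \eqref{eq:thetaprime}. Hence the scan ends at $g$ with probability
\[
\theta'_g+(1-\theta'_g)\frac{\theta_g-\theta'_g}{1-\theta'_g}=\theta_g=\frac q{1-\beta_g}.
\]
If the stratum of $g$ has no samples left, then $\theta'_g=\theta_g=1$ and the conclusion is the same.

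Whether or not the scan ends at $g$, the conditional law of $G_g$ is $\Geo(\beta_g)$. If $g$ is a sample, this holds by Step~1. If $g$ is early, then $g=e^-$ is a record, and the induction hypothesis applies. Indeed, $\cH_g$ determines that $e$ is the next record, and it determines $\cH_e$ and the weights of all samples above $g$. The only other things we have conditioned on are the marking coins used for $e$, which are independent of $\cH_g$ and $G_g$.

A candidate $g$ that is passed adds $1+G_g$ to $\Gamma_e$, and one that ends the scan adds $G_g$. If the candidates run out, a fresh $\Geo(p)$ variable is added. Apply Lemma~\ref{lem:geo} by backward induction over the candidates. It shows that the amount still to be added on reaching any candidate has conditional law $\Geo(p)$. In particular, $\Gamma_e\sim\Geo(p)$. Finally,
\[
\Prb(G_e\ge j\mid\cH_e)=p^j(\beta_e/p)^j=\beta_e^j .\qedhere
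\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Along the records, remaining times decrease and scores do not increase. So every record that follows an acceptable record is acceptable. When $V\neq\emptyset$, the indicator of winning therefore equals
\[
\one[\text{the last record is acceptable}]-\one[\text{a second-to-last record exists and is acceptable}].
\]
Condition on $e_t\in V$, on which of the larger elements are samples, and on their weights. Write $N=N_{t-1}$ and $y=Y_{t-1}$.

If $N=0$, then $e_t$ is the last record. By Lemma~\ref{lem:coupling}, it is acceptable with probability $\E u_{y+\widetilde G_t}$.

If $N\ge1$, then $e_t$ is the second-to-last record exactly when the $N$ larger online elements all arrive later and the largest of them comes first among them. Given $v_{e_t}=v$, this has probability $v^N/N$. When $e_t$ is a record, this event and everything we have conditioned on are determined by $\cH_{e_t}$. By Lemma~\ref{lem:coupling}, the element $e_t$ is second-to-last and acceptable with probability
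\[
\E\int_0^{u_{y+\widetilde G_t}}\frac{v^N}{N}\,dv=-\E f(N,y+\widetilde G_t).
\]
Summing over $t$ proves the lemma.
\end{proof}

\subsection{The potential}

Since $\Prb(Z_{N+1}=x)=\binom{N+x}Nq^{N+1}p^x$, equations \eqref{eq:W} and \eqref{eq:Phi} give
\begin{equation}\label{eq:W00}
W(0,0)=\sum_{x\ge0}p^x\Big(qu_x-\sum_{N\ge1}\binom{N+x}N\frac{(qu_x)^{N+1}}{N(N+1)}\Big)=\gamma(p).
\end{equation}
Put $F(N,y)=f(N,y)+W(N+1,y)$, so that $W(N,y)=\E F(N,y+Z_1)$. By Lemma~\ref{lem:geo}, for $0\le\beta\le p$ and $G\sim\Geo(\beta)$,
\begin{equation}\label{eq:rec}
(1-\beta)\,W(N,y)=q\,\E F(N,y+G)+(p-\beta)\,\E W(N,y+1+G).
\end{equation}
For $N\ge1$, both $W(N,\cdot)$ and $F(N,\cdot)$ are nonpositive and non-decreasing. Also $W(0,\cdot)\le1$.

The following exchange inequality is what we need from the thresholds.

\begin{lemma}\label{lem:exchange}
Let $r,s\ge1$ be integers with $b=r+s$ and $q=r/b$. Let $1\le h\le s$, $N\ge1$ and $z\ge h-1$ be integers. Take independent $G'\sim\Geo(\frac{h-1}b)$ and $G\sim\Geo(\frac hb)$, and put $z'=z+1+G'$. Then
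\[
h\,\E\big[W(N,z')-W(N,z)\big]\ \ge\ r\,\E\big[W(N,z'+G)-W(N,z')\big].
\]
\end{lemma}

\begin{proof}
Write $a=(h-1)/b$, $\beta=h/b$ and $\delta(x)=W(N,x+1)-W(N,x)\ge0$. The two sides equal
\[
h\sum_{l\ge0}a^l\delta(z+l)
\qquad\text{and}\qquad
r(1-a)\sum_{l\ge0}a^l\sum_{i\ge1}\beta^i\delta(z+l+i).
\]
Since $r\beta=hq$, it suffices to prove that for every $x\ge h-1$,
\begin{equation}\label{eq:key}
q(1-a)\sum_{i\ge1}\beta^{i-1}\delta(x+i)\le\delta(x).
\end{equation}

\emph{Case 1: $rh<s$.} Taking differences in \eqref{eq:rec} with parameter $0$, and using that $F(N,\cdot)$ is non-decreasing, we get $\delta(x)\ge p\,\delta(x+1)$ for all $x$. Here $\beta<p$, so the sum in \eqref{eq:key} is at most $\delta(x)/(p-\beta)$. It remains to check that $q(1-a)\le p-\beta$. After multiplication by $b^2$, this becomes $r(r+1)\le s(s-h)$. It holds because $s\ge rh+1\ge r+1$ and $s-h\ge(r-1)h+1\ge r$.

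\emph{Case 2: $rh\ge s$.} This condition is equivalent to $(h+1)q\ge1$. By Lemma~\ref{lem:convex}, the sequence $u_x$ is convex for $x\ge h-1$, and so are its positive integer powers. By \eqref{eq:W}, $W(N,\cdot)$ is concave in that range, so $\delta$ is non-increasing there. The sum in \eqref{eq:key} is thus at most $\delta(x)/(1-\beta)$. It remains to check that $q(1-a)\le1-\beta$. This becomes $r\le s(b-h)$, which holds because $s\ge1$ and $b-h\ge r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
If $e_t$ forms a singleton, the expectation is zero by \eqref{eq:rec} with $\beta=0$. Otherwise, let its stratum $B$ have $b=r+s$ elements, of which $s=pb$ are sampled. Let $d<b$ be the number of elements of $B$ above $e_t$.

Condition on the number $N$ of online elements and the total sample weight $M$ that the other strata contribute above $e_t$. These are independent of the sampling and the weights in $B$. Take independent $G_l\sim\Geo(l/b)$ for $0\le l\le s$, and write
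\[
C_i=\sum_{l=0}^{i-1}(1+G_l),\qquad \phi_j(c)=W(N+j,M+c).
\]
With probability $\binom rj\binom si/\binom bd$, exactly $j$ of the $d$ elements are online and $i=d-j$ are samples. In that case their total weight is distributed as $C_i$, and $e_t$ is online with probability $(r-j)/(b-d)$. The conditional expectation $\Delta_{j,i}$ of the quantity in the lemma therefore satisfies
\[
(b-d)\Delta_{j,i}=(r-j)\,\E\big[f(N+j,M+C_i+G_i)+\phi_{j+1}(C_i)\big]+(s-i)\,\E\phi_j(C_{i+1})-(b-d)\,\E\phi_j(C_i).
\]
On the other hand, \eqref{eq:rec} with $\beta=i/b$ gives
\[
(b-i)\,\E\phi_j(C_i)=r\,\E\big[f(N+j,M+C_i+G_i)+\phi_{j+1}(C_i+G_i)\big]+(s-i)\,\E\phi_j(C_{i+1}).
\]
Eliminating $f$ between these two equations, we obtain
\begin{equation}\label{eq:PQ}
(b-d)\Delta_{j,i}=\frac{j(s-i)}{r}\,P_{j,i}-(r-j)\,Q_{j+1,i},
\end{equation}
where
\[
P_{j,i}=\E[\phi_j(C_{i+1})-\phi_j(C_i)],\qquad Q_{j,i}=\E[\phi_j(C_i+G_i)-\phi_j(C_i)].
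\]
The first term on the right of \eqref{eq:PQ} is nonnegative: it vanishes for $j=0$, and $\phi_j$ is non-decreasing for $j\ge1$. The second term vanishes if $j=r$ or $i=0$.

Multiply \eqref{eq:PQ} by $\binom rj\binom si$ and sum over $j+i=d$. Every negative term comes from a pair $(j-1,h)$ with $1\le j\le r$ and $1\le h\le s$. Match it with the first term for the pair $(j,h-1)$. Distinct negative terms get distinct partners. Since
\[
(r-j+1)\binom r{j-1}\binom sh=\frac{j(s-h+1)}h\binom rj\binom s{h-1},
\]
the two matched terms add up to
\[
j(s-h+1)\binom rj\binom s{h-1}\Big(\frac{P_{j,h-1}}r-\frac{Q_{j,h}}h\Big).
\]
This is nonnegative by Lemma~\ref{lem:exchange}, applied conditionally on $C_{h-1}$, with $N+j\ge1$ in place of $N$ and with $z=M+C_{h-1}\ge h-1$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:RO}]
Summing Lemma~\ref{lem:drift} over $t$ gives
\[
\sum_{t=1}^n\E R_t\ge W(0,0)-\E W(N_n,Y_n).
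\]
Moreover, $W(N_n,Y_n)\le\one[V=\emptyset]$. By Lemma~\ref{lem:formula} and \eqref{eq:W00}, the algorithm wins with probability at least $\gamma(p)$.
\end{proof}

\subsection{The negative result}

We use the following result of Correa et al.\ \cite[Section~3]{CCFOT}; see also \cite{CS81}. As the number of elements tends to infinity, the best winning probability of an ordinal algorithm for ROS$p$ tends to $\gamma(p)$.

Let $b=r+s$ and $p=s/b$, and suppose that an algorithm $A$ has guarantee $c$ in the $(r,s)$-distribution problem. Fix $n$. We will take the $n$ distributions to be identical. The order of the labels is then independent of the sequence of values, so we may regard it as part of the internal randomness of $A$.

Take $j\le rn$, a relative order $\pi$ of the $sn$ samples and the first $j$ online values, and a set $T$ of $sn+j$ integers. Let $\sigma(T,\pi,j)$ be the probability that $A$ stops at step $j$ when these values are the elements of $T$ arranged according to $\pi$. By Lemma~\ref{lem:ramsey}, for any $\eta>0$ and $L\ge bn$ there is a set $H$ of $L$ integers on whose subsets all the functions $T\mapsto\sigma(T,\pi,j)$ vary by at most $\eta$.

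As in Section~\ref{sec:transfer}, the numbers $\min_{T\subseteq H}\sigma(T,\pi,j)$ sum to at most one along every input. They are thus the stopping probabilities of an ordinal algorithm $A_n$. Let every distribution be uniform on $H$. With probability at least $1-(bn)^2/L$ the draws are distinct, and then their relative order is uniform. Consequently, on a uniformly random arrangement of $sn$ samples and $rn$ online values, $A_n$ wins with probability at least $c-\eta-(bn)^2/L$. Choose $\eta$ and $L$ so that this is at least $c-1/n$.

Finally, consider ROS$p$ with $\nu$ elements, and put $n=\lfloor(\nu-\nu^{2/3})/b\rfloor$. As $\nu\to\infty$, with probability $1-o(1)$ we have $|S|\ge sn$ and $rn\le|V|\le(1+o(1))rn$. Run $A_n$ on $sn$ randomly chosen and randomly ordered samples and on the first $rn$ online elements. Their relative order is uniform, and $\max V$ is among them with probability $1-o(1)$. This ordinal algorithm for ROS$p$ wins with probability at least $c-o(1)$. Hence $c\le\gamma(p)$. \qed

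\end{document}
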